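\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\inter}{int}

\title{A short proof of the Das--Sudakov theorem\\ on most probably intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Sudakov described the $k$-uniform families that have the most intersecting subfamilies of size $t$, among families whose size lies between that of $\ell$ and $\ell+1$ full stars. Such a family either contains $\ell$ full stars or consists of $\ell+1$ almost-full stars. We give a self-contained proof of about a page, valid for $n\ge 13k^3(\ell+1)^2$. It completes one star and applies Jensen's inequality, and it never estimates the total number of intersecting subfamilies. We also reprove their two exact results on the lexicographic order. For graphs, our argument covers the whole range that they conjectured.
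\end{abstract}

\section{Introduction}

All families consist of $k$-subsets of $[n]$, where $k\ge2$. A family is \emph{intersecting} if every two of its members meet. Let $\inter(\cF,t)$ be the number of intersecting subfamilies of $\cF$ with $t$ members. Call $\cF$ \emph{$t$-optimal} if it maximises $\inter(\cdot,t)$ among families of its size.

Katona, Katona and Katona \cite{KKK} asked which families of size $m$ are \emph{most probably intersecting}, that is, most likely to become intersecting when each member is kept independently with probability $p$. This probability equals
\begin{equation}\label{eq:prob}
\sum_t \inter(\cF,t)\,p^t(1-p)^{m-t}.
\end{equation}
So a family that is $t$-optimal for every $t$ is most probably intersecting for every $p$.

Put
\[
N=\binom{n-1}{k-1},\qquad D=\binom{n-2}{k-2},\qquad
\cS_j=\Big\{F\in\binom{[n]}k: F\cap[j]\neq\emptyset\Big\}.
\]
Then $N/D\ge n/k$ and $|\cS_j|=\binom nk-\binom{n-j}k\le jN$. A \emph{star} is a family with a common vertex, and it is \emph{full} if it has $N$ members. The \emph{degree} of a vertex is the number of members containing it. We write $\cL_{n,k}(m)$ for the first $m$ sets in the lexicographic order, in which $A<B$ if $\min(A\triangle B)\in A$.

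Our main aim is a simple proof of the structure theorem of Das and Sudakov \cite[Theorem 1.4]{DS}, which we state with explicit constants. (Numbering refers to the December 2013 arXiv version of \cite{DS}.)

\begin{theorem}\label{thm:main}
Let $\ell\ge0$, $n\ge13k^3(\ell+1)^2$ and $2\le t\le N$. If $\cF$ is $t$-optimal and $|\cS_\ell|\le|\cF|\le|\cS_{\ell+1}|$, then either
\begin{itemize}
\item[(i)] $\cF$ contains $\ell$ full stars, or
\item[(ii)] $\cF$ is the union of $\ell+1$ stars with distinct centres, each of size at least $\big(1-8k^3(\ell+1)/n\big)N$.
\end{itemize}
\end{theorem}

The condition $t\le N$ is implicit in \cite{DS}. For $t>N$, every family has $\inter(\cF,t)=0$ by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}.

We also prove the other two results of \cite{DS}, the second in a stronger form.

\begin{theorem}\label{thm:exact}
If $n\ge n_0(k,\ell)$ and $|\cS_\ell|\le m\le|\cS_\ell|+n-\ell-k+1$, then $\cL_{n,k}(m)$ is $t$-optimal for every $t$, and hence most probably intersecting.
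\end{theorem}

\begin{theorem}\label{thm:graphs}
If $m\le\frac12\binom n2-\frac n2$, then $\cL_{n,2}(m)$ is $t$-optimal for every $t$, and hence most probably intersecting.
\end{theorem}

\paragraph{Previous results.}
The case $t=2$ is the problem of minimising the number of disjoint pairs. Ahlswede and Katona \cite{AK} solved it for graphs. Das, Gan and Sudakov \cite{DGS} solved it for $m\le|\cS_\ell|$ and $n>108k^2\ell(k+\ell)$, and their work was extended in \cite{BDLST}. For general $t$, Das and Sudakov \cite{DS} proved Theorem~\ref{thm:main} for $n\ge n_0(k,\ell)$, with $(1-o(1))N$ in (ii). Theorem~\ref{thm:exact} is their Proposition 3.3 and Corollary 1.5. They proved Theorem~\ref{thm:graphs} for $m\le|\cS_\ell|$ with $n\ge32\ell$, and conjectured the range stated here. Reiher and Wagner \cite{RW} later determined asymptotically the maximum number of $t$-edge stars in a graph of any given density.

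The only earlier proof of Theorem~\ref{thm:main} for general $t$ that we know of is the original one. It first shows that most intersecting subfamilies are stars, by a three-parameter enumeration of the other intersecting families. Using several binomial estimates and a comparison with $\cL_{n,k}(m)$, it finds a vertex of large degree. It then finds a cover of bounded size, shows that the non-full degrees in a minimal cover are nearly equal, and moves many sets from one of these vertices to another. Large $t$ is handled with the Hilton--Milner theorem.

\paragraph{What is new.}
Like \cite{DGS,DS}, we exchange sets, and we bound the number of members meeting a set by the sum of the degrees of its vertices. The new idea is to complete the $\ell$-th largest star in one move, paying for it with sets chosen by a second moment bound. Jensen's inequality turns optimality into an inequality between degrees in which $t$ does not appear. This gives $\ell+1$ almost-full stars at once. The enumeration, the binomial estimates, the estimate for $\cL_{n,k}(m)$, the auxiliary cover and the equalisation of degrees are all unnecessary.

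Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and quotes no outside result. The same proof applies directly to the probability \eqref{eq:prob}; see Remark~\ref{rem:p}. Sections~\ref{sec:exact} and~\ref{sec:graphs} prove Theorems~\ref{thm:exact} and~\ref{thm:graphs}. The only result we quote is the Ahlswede--Katona theorem for $k=t=2$, which \cite{DS} also quotes.

\section{The structure theorem}\label{sec:main}

Any two vertices lie in exactly $D$ of the $k$-sets. This gives two standard facts.
\begin{itemize}
\item[(A)] If $X,Y\subseteq[n]$ are disjoint, then at most $|X||Y|D$ of the $k$-sets meet both.
\item[(B)] An intersecting family that is not a star has at most $k^2D$ members.
\end{itemize}
For (B), fix a member $F$ and, for each $x\in F$, a member $F_x$ not containing $x$. Every member meets both $\{x\}$ and $F_x$ for some $x\in F$, so (A) applies.

\begin{lemma}\label{lem:cheap}
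Let $\cR$ be a non-empty family with all degrees at most $\Delta$. Then some member meets at most $\sigma-1$ other members, where $\sigma$ is a positive integer with $\sigma(\sigma-\Delta)\le k^2D|\cR|$.
\end{lemma}

\begin{proof}
Let $d(x)$ denote the degree in $\cR$, and put $\sigma(F)=\sum_{x\in F}d(x)$. A member $F$ meets at most $\sigma(F)-1$ others. Expanding the square gives
\[
\sum_{F\in\cR}\sigma(F)^2\le\sum_x d(x)^3+D\sum_{x\ne y}d(x)d(y)\le\Delta\sum_x d(x)^2+D(k|\cR|)^2 .
\]
Since $\sum_x d(x)^2=\sum_{F\in\cR}\sigma(F)$, the average of $\sigma(F)(\sigma(F)-\Delta)$ over $\cR$ is at most $k^2D|\cR|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g(x)=\binom x{t-1}$ for integers $x\ge0$, and interpolate linearly between them. Then $g$ is convex, and it is strictly increasing wherever it is positive. We use two observations.
\begin{itemize}
\item Deleting a member that meets at most $x$ others lowers $\inter(\cdot,t)$ by at most $g(x)$.
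\item Adding a new set through a vertex of current degree $x$ raises $\inter(\cdot,t)$ by at least $g(x)$.
\end{itemize}

Label the vertices so that their degrees in $\cF$ satisfy $d_1\ge\dots\ge d_n$. Suppose that (i) fails, so that $\ell\ge1$ and $d:=d_\ell<N$. Put $\Delta=d_{\ell+1}$ and $E=k^2(\ell+1)D$. The bound on $n$ gives $N\ge13(\ell+1)E$. We show that $\Delta\ge N-8E$ and $\cF\subseteq\cS_{\ell+1}$, which together imply (ii).

\medskip\noindent\emph{Step 1: $\Delta\ge N-8E$.}
Exactly $a=N-d$ sets through the vertex $\ell$ are missing from $\cF$. As $|\cF|\ge|\cS_\ell|$, at least $a$ members of $\cF$ avoid $[\ell]$. Delete $a$ of them one at a time, choosing each by applying Lemma~\ref{lem:cheap} to the remaining members that avoid $[\ell]$. These always form a family of size at most $(\ell+1)N$ with degrees at most $\Delta$. So the largest value $\sigma$ supplied by the lemma satisfies
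\begin{equation}\label{eq:sigma}
\sigma(\sigma-\Delta)\le EN .
\end{equation}
By (A), each deleted set meets at most $k\ell D\le E$ members of $\cS_\ell$. Hence it meets at most $\sigma-1+E$ other members when it is deleted.

Now add the $a$ missing sets through $\ell$. The optimality of $\cF$ and Jensen's inequality give
\[
g(\sigma-1+E)\ \ge\ \frac{g(d)+g(d+1)+\dots+g(N-1)}{a}\ \ge\ g\Big(\frac{N+d-1}2\Big).
\]
The middle term is positive because $t\le N$, so $\sigma-1+E\ge(N+d-1)/2$. As $d\ge\Delta$, we get
\[
\sigma\ge\frac{N+\Delta}2-E\ge\frac N3 .
\]
Then \eqref{eq:sigma} gives $\sigma\le\Delta+3E$. Thus $(N+\Delta)/2\le\Delta+4E$, that is, $\Delta\ge N-8E$.

\medskip\noindent\emph{Step 2: $t\le d$, and so $g(d)>g(d-1)$.}
Otherwise $t>d\ge N-8E>k^2D$. By (B), every intersecting $t$-subfamily of $\cF$ has a common vertex. This vertex has degree greater than $d$, so it lies in $[\ell]$. Take any family of size $|\cF|$ that contains $\cS_\ell$. It has all these subfamilies, and it also has a $t$-member star at $\ell$ that uses a set missing from $\cF$. This contradicts optimality.

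\medskip\noindent\emph{Step 3: $\cF\subseteq\cS_{\ell+1}$.}
Since $|\cF|\le|\cS_{\ell+1}|$, Step 1 gives
\[
|\cF\setminus\cS_{\ell+1}|\le|\cS_{\ell+1}\setminus\cF|\le8(\ell+1)E .
\]
Suppose that some $F\in\cF$ avoids $[\ell+1]$. By (A), the number of other members meeting $F$ is at most $8(\ell+1)E+E<N-8E\le d$. Replacing $F$ by a missing set through $\ell$ loses at most $g(d-1)$ and gains at least $g(d)$. This contradicts optimality.
\end{proof}

\begin{remark}\label{rem:p}
The conclusion of Theorem~\ref{thm:main} also holds for every family of such a size that maximises \eqref{eq:prob} for a given $p\in(0,1)$. That family maximises $\sum_t\inter(\cF,t)\lambda^t$, where $\lambda=p/(1-p)$. For this sum, the two observations hold with $g(x)=\lambda(1+\lambda)^x$, which is positive, convex and strictly increasing. Steps 1 and 3 apply as before, and Step 2 is not needed.
\end{remark}

\section{The exact result for hypergraphs}\label{sec:exact}

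Write $L=[\ell]$. For a family $\cH$ of sets avoiding $L$, let $\cT(\cH)$ consist of the members of $\cS_\ell$ that meet every member of $\cH$. For $X\subseteq[n]\setminus L$, let $\cB(X)$ consist of the $k$-sets that meet both $L$ and $X$. Asymptotic notation refers to $n\to\infty$, with bounds that depend only on $k$ and $\ell$. Binomial coefficients with a negative lower index are zero.

\begin{lemma}\label{lem:kernel}
Let $k\ge3$, $\ell\ge1$ and $n\ge n_0(k,\ell)$. Let $\cH$ be a non-empty family of sets avoiding $L$ whose common intersection $A$ has size at most $k-2$, and let $z\notin L\cup A$. Then for all $s\ge0$,
\[
\inter(\cT(\cH),s)\le\inter(\cB(A\cup\{z\}),s).
\]
\end{lemma}

\begin{proof}
Write $\cB'=\cB(A\cup\{z\})$ and $\cT(\cH)=\cB(A)\sqcup\cE$. Fix $H\in\cH$ and, for each $x\in H\setminus A$, a member $H_x\in\cH$ not containing $x$. Every member of $\cE$ avoids $A$, meets $L$, and contains one of the at most $k^2$ pairs $\{x,y\}$ with $x\in H\setminus A$ and $y\in H_x$. Hence $|\cE|=O(n^{k-3})=o(D)$.

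If some members of $\cE$ contain $L$, then $k\ge\ell+2$ and there are $O(n^{k-\ell-2})$ of them. Replace them by equally many of the $\Omega(n^{k-\ell-1})$ sets that contain $L\cup\{z\}$ and avoid $A$. This does not change $\inter(\cdot,s)$, because a set containing $L$ meets every member of $\cS_\ell$. The resulting family has the form $\cB_0\sqcup\cE_0$, where
\[
\cB(A)\subseteq\cB_0\subseteq\cB',\qquad |\cB_0\setminus\cB(A)|=o(D),\qquad \cE_0=\{F\in\cE:L\not\subseteq F\}.
\]
We compare the gain and the loss in passing from $\cB_0\cup\cE_0$ to $\cB'$. Put
\[
c=\max(|A|,\ell-1),\qquad W=\lfloor D/3\rfloor,\qquad M=cD+W .
\]

\emph{The gain.} Consider all members of $\cB'$ through the vertex $1$ if $c=|A|$, and through $z$ otherwise. This star has $(c+1-o(1))D\ge M+W$ members, of which at most $cD+o(D)\le M$ lie in $\cB_0$. By Vandermonde's identity,
\begin{equation}\label{eq:gain}
\inter(\cB',s)-\inter(\cB_0,s)\ge\binom{M+W}s-\binom Ms\ge W\binom M{s-1}+\binom W3\binom M{s-3}.
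\end{equation}

\emph{The loss.} Call a member of $\cB_0\cup\cE_0$ \emph{regular} if it has exactly one vertex in $L$ and exactly one in $A$, and call this pair its \emph{label}. Each label belongs to at most $D$ members. Only $o(D)$ members are irregular, since an irregular member of $\cB(A)$ has at least three vertices in $L\cup A$. For a $k$-set $F$, let $\cZ(F)$ consist of the irregular members and the regular members that meet $F$ outside their label. The latter have at least three vertices in $L\cup A\cup F$, so $|\cZ(F)|=o(D)$.

Let $\cG\subseteq\cB_0\cup\cE_0$ be an intersecting $s$-subfamily that contains some $F\in\cE_0$. The labels of the members of $\cG\setminus\cZ(F)$ meet $F$. So they are edges of the complete bipartite graph between $F\cap L$ and $A$, whose degrees are at most $c$. As this graph has no triangle, there are two cases.
\begin{itemize}
\item All these labels, if there are any, contain one vertex $v$ of the graph. Then $\cG$ lies in a family of at most $cD+o(D)\le M$ sets determined by $(F,v)$. There are $o(D)$ choices of $(F,v)$.
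\item Two members $G,G'$ have disjoint labels. Then $c\ge|A|\ge2$, and only two labels meet both $G$ and $G'$. So $\cG$ lies in a family of at most $2D+|\cZ(G)|+|\cZ(G')|\le M$ sets determined by $(G,G')$. There are $o(D^3)$ choices of the three distinct sets $F,G,G'$.
\end{itemize}
Therefore
\[
\inter(\cB_0\cup\cE_0,s)-\inter(\cB_0,s)\le o(D)\binom M{s-1}+o(D^3)\binom M{s-3}.
\]
The two coefficients do not depend on $s$, so for $n\ge n_0(k,\ell)$ this is at most the gain \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\ell=0$, then $\cL_{n,k}(m)$ is intersecting. The case $k=2$ follows from Theorem~\ref{thm:graphs}, proved below. If $t\le1$, or if $t>N$, then all families of size $m$ have the same count, by (B) in the latter case. So assume $\ell\ge1$, $k\ge3$ and $2\le t\le N$, and let $\cF$ be $t$-optimal of size $m$.

Case (ii) of Theorem~\ref{thm:main} would give $m\ge(\ell+1-o(1))N$, whereas $m\le\ell N+n=(\ell+o(1))N$. So after relabelling, $\cF=\cS_\ell\sqcup\cR$. Also $\cL_{n,k}(m)=\cS_\ell\sqcup\cR^*$, where $|\cR^*|=|\cR|$ and every member of $\cR^*$ contains $K=\{\ell+1,\dots,\ell+k-1\}$. As in \cite{DS}, we sort subfamilies by their part outside $\cS_\ell$:
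\[
\inter(\cF,t)\le\sum_{\cH\subseteq\cR,\ |\cH|\le t}\inter(\cT(\cH),t-|\cH|).
\]
The corresponding formula for $\cL_{n,k}(m)$ is an equality, since $\cR^*$ is intersecting. So it suffices to show that $\inter(\cT(\cH),s)\le\inter(\cT(\cH^*),s)$ whenever $\cH\subseteq\cR$ and $\cH^*\subseteq\cR^*$ have the same size.

If $\cH$ is empty or its members share $k-1$ vertices, then a permutation of $[n]$ fixing $L$ maps $\cH$ to $\cH^*$, and equality holds. Otherwise Lemma~\ref{lem:kernel} applies, and $\cT(\cH^*)\supseteq\cB(K)$ contains a copy of $\cB(A\cup\{z\})$.
\end{proof}

\begin{remark}
The argument in \cite{DS} treats the non-star subfamilies of $\cT(\cH)$ as a lower-order term. This needs care when $t$ is large, which is why Lemma~\ref{lem:kernel} handles the sets containing $L$ separately. For example, let $k=3$, $\ell=2$ and $\cH=\{345,346,347\}$. The largest stars in $\cT(\cH)$ have $2n-5$ members, but adding $124$ to the star at $3$ gives a larger intersecting family.
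\end{remark}

\section{Graphs}\label{sec:graphs}

We use the following theorem of Ahlswede and Katona \cite[Theorem 2 and Lemma 8]{AK}; see also the summary in \cite[Section 1]{AFNW}.
\begin{quote}
\emph{If $m\le\frac12\binom n2-\frac n2$, then $\cL_{n,2}(m)$ is $2$-optimal.}
\end{quote}
We pass from $t=2$ to all $t$ by counting sign changes, a classical method of Karlin and Novikoff \cite{KN}. Cao, Lu and Zhang \cite{CLZ} also bound higher degree moments through the first two, for other extremal problems.

\begin{lemma}\label{lem:cross}
Let $(x_i)$ and $(y_i)$ be integer sequences of the same length, with entries in $[0,n-1]$, such that $\sum x_i=\sum y_i$ and $\sum\binom{x_i}2\le\sum\binom{y_i}2$. Suppose that for some integer $r\ge0$ every $y_i$ is at least $r$, and all but at most one lie in $\{r,r+1,n-1\}$. Then $\sum\binom{x_i}t\le\sum\binom{y_i}t$ for all $t\ge2$.
\end{lemma}

\begin{proof}
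For $0\le j<n-1$, let $X_j$ and $Y_j$ count the entries greater than $j$ in the two sequences, and put $\delta_j=Y_j-X_j$. For every $t\ge1$,
\[
\sum_i\binom{y_i}t-\sum_i\binom{x_i}t=\sum_j\delta_j\binom j{t-1}.
\]
In particular, $\sum\delta_j=0$ and $\sum j\delta_j\ge0$.

For $j<r$ we have $\delta_j\ge0$. For $j>r$ we have $Y_j\in\{q,q+1\}$, where $q$ is the number of $y_i$ equal to $n-1$. In this range, $\delta_j\le0$ as long as the non-increasing sequence $X_j$ exceeds $q$, and $\delta_j\ge0$ afterwards. So, whatever the sign of $\delta_r$, there are integers $u\le v$ such that $\delta_j\le0$ for $u\le j<v$ and $\delta_j\ge0$ for all other $j$.

If $u=v$, we are done. Otherwise let $h$ be the affine function that agrees with $g(j)=\binom j{t-1}$ at $u$ and $v$. Its slope is non-negative. By convexity, $g\le h$ between $u$ and $v$, and $g\ge h$ elsewhere. Hence $\sum\delta_jg(j)\ge\sum\delta_jh(j)\ge0$.
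\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We may assume $m\ge1$ and $t\ge3$. Let $G$ be a graph on $[n]$ with $m$ edges and degrees $d_i$, and let $\cL=\cL_{n,2}(m)$. Choose $r$ with $|\cS_r|<m\le|\cS_{r+1}|$. In $\cL$, the first $r$ vertices have degree $n-1$, the vertex $r+1$ has degree at least $r+1$, and all other vertices have degree $r$ or $r+1$.

An intersecting graph is a star or a triangle, so $\inter(G,t)=\sum\binom{d_i}t$ for $t=2$ and for $t\ge4$. The case $t\ge4$ now follows from the Ahlswede--Katona theorem and Lemma~\ref{lem:cross}, applied to the degree sequences of $G$ and $\cL$.

For $t=3$, we first shift $G$ in the usual way. Given $u<v$, replace their neighbourhoods $P$ and $Q$ outside $\{u,v\}$ by $P\cup Q$ and $P\cap Q$ respectively. This preserves $m$ and all other degrees. The number of $3$-edge stars does not fall, by convexity. The number of triangles does not fall either, because $e(P)+e(Q)\le e(P\cup Q)+e(P\cap Q)$, where $e(\cdot)$ counts the edges inside a set. Every change lowers $\sum_i id_i$, so we may assume that $G$ is unchanged by all these operations. If $s$ is largest such that $\{s-1,s\}$ is an edge, then $[s]$ is a clique and its complement is independent.

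Any graph that splits in this way has $m=\binom s2+\sum_{i>s}d_i$ edges and $\binom s3+\sum_{i>s}\binom{d_i}2$ triangles. So the sequence
\[
x=(d_1,\dots,d_s,\ s,\ d_{s+1}+1,\dots,d_n+1)
\]
satisfies
\[
\sum x_i=2m+n,\qquad \sum\binom{x_i}2=\inter(G,2)+m,\qquad \sum\binom{x_i}3=\inter(G,3).
\]
Its entries are at most $n-1$, since $\binom s2\le m<\binom{n-1}2$ gives $d_i\le s\le n-2$ for $i>s$. The graph $\cL$ also splits in this way, with clique $[r+1]$. In its sequence $y$, all entries are at least $r+1$, and all but at most one lie in $\{r+1,r+2,n-1\}$. The Ahlswede--Katona theorem and Lemma~\ref{lem:cross} now give $\inter(G,3)\le\inter(\cL,3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFNW} B.~M. \'Abrego, S. Fern\'andez-Merchant, M.~G. Neubauer and W. Watkins, Sum of squares of degrees in a graph, arXiv:0808.2234.

\bibitem{AK} R. Ahlswede and G.~O.~H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

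\bibitem{BDLST} J. Balogh, S. Das, H. Liu, M. Sharifzadeh and T. Tran, Structure and supersaturation for intersecting families, \emph{Electron. J. Combin.} 26(2) (2019), P2.34.

\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, Degree power sums in extremal set systems, arXiv:2607.28616.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{DS} S. Das and B. Sudakov, Most probably intersecting hypergraphs, \emph{Electron. J. Combin.} 22(1) (2015), P1.80; arXiv:1312.0840.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math.} 12 (1961), 313--320.

\bibitem{KN} S. Karlin and A. Novikoff, Generalized convex inequalities, \emph{Pacific J. Math.} 13 (1963), 1251--1279.

\bibitem{KKK} G.~O.~H. Katona, G.~Y. Katona and Z. Katona, Most probably intersecting families of subsets, \emph{Combin. Probab. Comput.} 21 (2012), 219--227.

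\bibitem{RW} C. Reiher and S. Wagner, Maximum star densities, arXiv:1708.01822.

\end{thebibliography}

\end{document}
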